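\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Exact Inverse Cascade in the Truncated Model of Kelvin Wave Turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The truncated Local Induction Approximation was proposed as a minimal model
of the double cascade of Kelvin waves. Its inverse cascade was predicted to
follow $n_k\propto k^{-3}$, later amended by a factor $(\ln k)^{-1/5}$. We
show that neither spectrum solves the six-wave kinetic equation of the model,
and we find the one that does. We prove that the equation has an exact
stationary solution with constant flux $Q$ of wave action. We also prove that
every regular even solution with nonzero flux and a limiting exponent steeper
than equipartition obeys $n_k\simeq C(Q/g)^{1/5}k^{-3}(\ln k)^{-3/5}$, where
$g$ is the coupling constant and $C=(750+250\pi/\sqrt3)^{-1/5}$. The flux is
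necessarily inverse. It is carried by mergers of three short waves into one,
each of which emits two long waves.
\end{abstract}

\maketitle

Kelvin waves are the helical oscillations of a vortex line. In a superfluid
near zero temperature they are damped only at very short wavelengths, so that
nonlinearity shapes their spectrum over a wide range of scales. The leading
resonance involves six waves \cite{S95,KS04} and has recently been detected
on a vortex in water \cite{BGF26}. It conserves both energy and wave action,
which suggests two cascades running in opposite directions \cite{N06}.

Boffetta, Celani, Dezzani, Laurie and Nazarenko \cite{B08} studied this double
cascade by truncating the Local Induction Approximation (LIA). Dimensional
analysis, supported by simulations, gave them $n_k\propto k^{-17/5}$ for the
energy cascade and $n_k\propto k^{-3}$ for the cascade of wave action.
Laurie, L'vov, Nazarenko and Rudenko \cite{LLNR10} then found that the
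collision integral diverges on both spectra. L'vov and Nazarenko \cite{LN10}
replaced the first by $k^{-11/3}$, using sextets that contain two very long
waves, and the prefactor was computed in \cite{B11}. For the second,
Ref.~\cite{LLNR10} proposed $k^{-3}(\ln k)^{-1/5}$, a correction of the type
introduced by Kraichnan \cite{K71}. To our knowledge this is still the
standing prediction for the inverse cascade of the model. Kozik and Svistunov
\cite{KS10,KS26} have shown that the coupling to the slope of long waves,
which causes these divergences, cancels for an exactly tilt invariant vortex.
The truncated LIA thus represents vortex models without that symmetry.

Here we determine the inverse cascade of the truncated LIA, including its
direction and its constant, and prove that it exists as an exact solution of
the full kinetic equation. Logarithmic cascades with computed constants have
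been derived asymptotically for Bose gases \cite{Z23,Z26}, and exact cascade
solutions have been constructed near a local power law of a four-wave equation
\cite{CDG24,W26}. In the present problem there is no power law solution to
perturb.

The truncated LIA describes the displacement $w(z,t)$ of the line by
$H=\int(\frac12|w'|^2-\frac18|w'|^4)\,dz$. Its resonant six-wave coefficient
is $-\frac1{16}k_1\cdots k_6$, and its kinetic equation is \cite{B08}
\begin{equation}
\dot n_1=g\int\prod_{j=1}^6(k_j^2n_j)\,\Delta[1/n]\,d\mu,\qquad
d\mu=\delta(\Delta[k])\,\delta(\Delta[k^2])\,dk_2\cdots dk_6,
\label{eq:ke}
\end{equation}
where $\Delta[f]=f_1+f_2+f_3-f_4-f_5-f_6$. The prefactor given in \cite{B08}
corresponds to $g=9\pi/64$. Only $g$ changes if the energy density is replaced
by another smooth function of $|w'|^2$ with nonzero six-wave coefficient, as
in the Local Nonlinear Equation of \cite{LLNR10}. We consider even spectra and
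put
\begin{gather}
\ell=\ln|k|,\qquad A=|k|^3n_k,\qquad v=A'/A,\qquad
\Psi=\int_{-\infty}^\ell A\,d\ell',\qquad
\Gamma=\int_\ell^\infty\Psi A^3\,d\ell',\nonumber\\
F=2|k|\dot n_k,\qquad Q=\int_{-\infty}^\ell F\,d\ell' .
\end{gather}
From now on a prime on a function of $\ell$ denotes its derivative. The
quantity $\Psi$ measures the mean square slope due to waves longer than
$1/|k|$, and $Q$ is the flux of wave action towards those waves.

Call an even positive spectrum {\it admissible} if $v$ is continuous and
bounded, $k^2n_k$ is bounded near $k=0$, the integral (\ref{eq:ke}) converges
absolutely, and $d\ln n_k/d\ln k$ has a limit $-x$ as $k\to\infty$, with
$x>2$. The value $x=2$ corresponds to equipartition of energy.

\medskip\noindent{\bf Theorem 1.} {\it Let an admissible spectrum have $F=0$
and $Q\ne0$ for all $|k|\ge k_0$. Then $x=3$, $Q>0$ and, as $k\to\infty$,}
\begin{equation}
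n_k=\bigl(C+o(1)\bigr)\Bigl(\frac Qg\Bigr)^{1/5}
\frac{1}{k^3\,\ln^{3/5}(k/k_0)},\qquad
C=\Bigl(750+\frac{250\pi}{\sqrt3}\Bigr)^{-1/5}\approx0.242 .
\label{eq:main}
\end{equation}

\noindent{\bf Theorem 2.} {\it For every $Q>0$ and $k_0>0$ there is a bounded
admissible spectrum with $F=0$ and flux $Q$ at all $|k|\ge k_0$.}
\medskip

As usual for a Kolmogorov solution, the source lies at infinity. The sink
acts in $|k|<k_0$, where it balances $F$. We set $g=1$ in the proofs.

The dominant sextets are those identified in \cite{LN10}, with two long waves
on the same side of the collision. The other four waves are a parent $k$ and
three daughters $ak$, $bk$, $-rk$, where
\begin{equation}
a=\frac{1+t}{R},\qquad b=\frac{t(1+t)}{R},\qquad r=\frac tR,\qquad
R=1+t+t^2,\qquad 0<t\le1 .
\label{eq:abr}
\end{equation}
The delta functions distribute the daughters uniformly on a circle, with total
measure $\pi/\sqrt3$. Summed over their orderings, this measure is $3\,dt/R$.
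We write $\langle f\rangle=\int_0^1f\,dt/R$, $A_a=A(\ell+\ln a)$ and so on,
and define
\begin{gather}
J(\ell,t)=\frac{A_aA_bA_r}{abr}
\Bigl(1-a^3\frac A{A_a}-b^3\frac A{A_b}-r^3\frac A{A_r}\Bigr),\nonumber\\
{\cal C}[A]=\bigl\langle J(\ell,t)-J(\ell-\ln a,t)-J(\ell-\ln b,t)
-J(\ell-\ln r,t)\bigr\rangle .
\label{eq:J}
\end{gather}
Each long wave gives a factor $2\Psi$ and the parent has two possible signs.
The net rate of mergers is therefore $24\Psi^2\langle J\rangle$ per unit of
$\ell$. A merger removes three daughters and creates one parent. It also
creates two long waves, each distributed over $\ell'<\ell$ with density
$A(\ell')/\Psi(\ell)$. These carry almost no energy and do not appear in the
four-wave equation of \cite{LN10}, but they carry the flux of wave action.
Keeping them, we obtain
\begin{align}
F&=24\Psi^2{\cal C}[A]+48A\int_\ell^\infty\Psi\langle J\rangle\,d\ell'
+o(\Psi^2A^3+A\Gamma),\label{eq:F}\\
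Q&=48\Psi\int_\ell^\infty\Psi\langle J\rangle\,d\ell'
+o(\Psi\Gamma)+O(\Psi^2A^3)\label{eq:Q}
\end{align}
as $\ell\to\infty$. Appendix A proves these formulas from (\ref{eq:ke}),
assuming that $v$ is bounded, that $k^2n_k$ is bounded near zero, and that
\begin{equation}
A(\ell')\le{\rm const}\,A(\ell)\,e^{|\ell-\ell'|/20}\quad(\ell,\ell'\ge0),
\qquad A/\Psi\to0,\qquad\Gamma<\infty .
\label{eq:H}
\end{equation}
It also shows that an admissible spectrum has $\Gamma<\infty$, and that
$Q\to0$ if $x>3$.

We can now prove Theorem 1. Finiteness of $\Gamma$ excludes $x<3$ and $Q\ne0$
excludes $x>3$. Hence $v\to0$, and (\ref{eq:H}) holds. From (\ref{eq:abr}) one
has $abr=r^2(1+r)$ and $1-a^3-b^3-r^3=r^2(3+r)$. Dominated convergence, with
the bound (\ref{eq:Jbound}) below, gives $\langle J\rangle\simeq hA^3$ and
${\cal C}[A]\simeq-2hA^3$, where
\begin{equation}
h=\Bigl\langle\frac{3+r}{1+r}\Bigr\rangle
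=\int_0^1\Bigl(\frac1R+\frac2{(1+t)^2}\Bigr)dt=1+\frac{\pi}{3\sqrt3}
\end{equation}
and $\simeq$ means that the ratio tends to one. By (\ref{eq:F}), stationarity
requires $\Gamma\simeq\Psi^2A^2$. Since $A/\Psi\to0$, Eq.~(\ref{eq:Q}) becomes
\begin{equation}
Q\simeq48h\,\Psi\Gamma\simeq48h\,\Psi^3A^2 .
\label{eq:law}
\end{equation}
Thus $Q>0$. As $A=\Psi'$, integration gives
$\Psi^{5/2}\simeq\frac52\ell\sqrt{Q/(48h)}$. Substituting back into
(\ref{eq:law}) we find $A\simeq[Q/(750h)]^{1/5}\ell^{-3/5}$, which is
(\ref{eq:main}). This completes the proof.

The exponent $3/5$ counts three logarithmic integrations in a flux of fifth
order: one for each long wave and one for the parent. The last of these is
over short waves. For $A\propto\ell^{-y}$ it converges only if $y>1/2$, so the
collision integral diverges at large wavenumbers on both earlier spectra,
$y=0$ and $y=1/5$. The transfer remains very nonlocal on the true solution:
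parents above $\ell'$ supply the fraction $(\ell/\ell')^{2/5}$ of the flux
through $\ell$.

For Theorem 2, Eq.~(\ref{eq:law}) suggests the unknown $u$ defined by
\begin{equation}
\Psi=\Bigl(\frac52\int_{-\infty}^\ell\zeta e^u\,d\ell'\Bigr)^{2/5},\qquad
A=\zeta e^u\Psi^{-3/2},\qquad\zeta=(1+e^{-8\ell})^{-1}.
\label{eq:u}
\end{equation}
The integral over distant parents cancels in a suitable combination of
(\ref{eq:F}) and (\ref{eq:Q}):
\begin{equation}
{\cal G}(u)\equiv\frac\Psi AF-Q+48h={\cal G}_\infty(u)+o(1),\qquad
{\cal G}_\infty(u)=24\bigl(e^{-u}{\cal C}[e^u]+2h\bigr).
\label{eq:G}
\end{equation}
The limiting operator is translation invariant and vanishes at $u=0$.
Appendix B shows that the symbol of its linearization has no real zeros.
Appendix C controls derivatives of the full collision integral by a maximum
principle. Appendix D combines the two to solve ${\cal G}(u)=0$ exactly, and
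deduces $F=0$.

The result also bears on the other half of the double cascade. The
$k^{-11/3}$ spectrum is proportional to $\Psi^{-2/3}$, and $\Psi$ enters
\cite{LN10,B11} as a parameter. If (\ref{eq:main}) extends up to a forcing
wavenumber $k_f\gg k_0$, then
$\Psi\simeq\frac52C(Q/g)^{1/5}\ln^{2/5}(k_f/k_0)$, and the level of the direct
cascade falls as $\ln^{-4/15}(k_f/k_0)$ at fixed fluxes. This matching is
heuristic and is not part of the theorems.

To conclude, the kinetic equation of the truncated LIA has an exact inverse
cascade, with the universal asymptotic form (\ref{eq:main}). No locality
hypothesis or Fj{\o}rtoft argument is needed. We have not shown that this
state attracts time-dependent solutions, or constructed it for a sink
prescribed in advance. We have also taken the kinetic equation as given. It
presupposes $\Psi\ll1$, which holds over an arbitrarily long range when $Q$ is
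small enough.

\section*{Appendix A - Estimates on the Resonant Manifold}

We write $X\lesssim Y$ for $X\le{\rm const}\,Y$, and $X\asymp Y$ for a
two-sided bound. Fix the {\it observed} wave $k_1$, and call $k_1,k_2,k_3$
incoming and the others outgoing. Let $M_1\ge\dots\ge M_6$ be the six moduli
in order. A {\it box} is a set of sextets on which each $\ln M_j$ lies in a
given unit interval. Energy conservation gives $M_2\asymp M_1$.

Choose a small $\epsilon_1$ and then a much smaller $\epsilon_2$. A sextet is
in the {\it pair} class if $M_3\le\epsilon_1M_1$. Otherwise $M_4\asymp M_1$ by
compactness, because three nonzero waves cannot resonate. Such a sextet is in
the {\it bulk} class if $M_5\ge\epsilon_2M_1$. The rest are {\it merging} if
the two smallest waves are on the same side, and {\it elastic} if they are on
opposite sides. Constants below are independent of $\epsilon_1$ in the pair
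class, and depend on $\epsilon_2$ only in the bulk class.

{\it Measure of a box.} Integrating the delta functions over two unobserved
waves $k_i,k_j$ gives $1/(2|k_i-k_j|)$ at no more than two points. In the
first three classes we claim
\begin{equation}
|k_1|\,\mu({\rm box})\lesssim M_4M_5M_6 .
\label{eq:meas}
\end{equation}
In the pair class the two largest waves are on opposite sides, and the
conservation laws bound their difference by $|q|\lesssim M_3^2/M_1$. Momentum
conservation then forces $M_4\asymp M_3$. Integrate over one unobserved wave
among the two largest and one among the next two. They differ by
$\asymp M_1$, which gives (\ref{eq:meas}).

In the merging class the four large waves are close to a quartet
(\ref{eq:abr}), no three members of which coincide. Two unobserved ones
therefore differ by $\asymp M_1$, and we integrate over these.

In the bulk class, suppose first that the smallest wave is outgoing, say
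$k_6$, and that $|k_6|<|k_1|/2$. Then two of $k_2,\dots,k_5$ differ by at
least $|k_1|/4$. In the remaining cases, integrate over $k_4,k_5,k_6$, which
gives at most $\pi/\sqrt3$, and then over $k_2,k_3$. This proves
(\ref{eq:meas}).

In the elastic class let $p,p'$ be the small waves, $D$ the diameter of the
set of four large ones, and $\bar k$ one of these four. The identity
$\Delta[(k-\bar k)^2]=0$ gives $|p-p'|\lesssim D^2/M_1$. Together with
$|p-p'|\le2\epsilon_2M_1$, it implies $|p-p'|\ll D$. By momentum conservation
any three large waves then have diameter $\asymp D$. Integrate over two
unobserved ones at distance $\asymp D$, and note that the other two large
waves are within $D$ of each other. For each dyadic range of $D$ we get
\begin{equation}
|k_1|\,\mu\lesssim M_1M_6\min(M_5,D^2/M_1).
\label{eq:measE}
\end{equation}
(If $|k_1|=M_5$, use also $M_5\le M_6+|p-p'|$.) So (\ref{eq:meas}) holds for
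$D\lesssim(M_1M_5)^{1/2}$, and the larger $D$ add a factor $\ln(M_1/M_5)$.
Moreover, if $k_i$ is a large incoming wave and $k_j,k_l$ are the large
outgoing ones, the conservation laws give $(k_i-k_j)(k_i-k_l)=O(M_1M_5)$. The
large waves thus form two pairs across the collision, with differences
\begin{equation}
|q|\lesssim\min(D,M_1M_5/D)\le(M_1M_5)^{1/2}.
\label{eq:q}
\end{equation}

{\it Contribution of a box.} Each term of (\ref{eq:ke}) is a product of five
values of $A$, so in upper bounds we may replace $A$ by $|k|$ for $|k|<1$.
After this replacement $k^2n_k$ is decreasing up to a constant factor, both
for admissible spectra and under (\ref{eq:H}). Let $U=1/n_{M_1}$, and let
$\phi(\ell)$ satisfy $|\phi|+|\phi'|\le1$ near the six waves. A wave of
modulus $M_j$ contributes $O(UM_j^2/M_1^2)$ to $\Delta[\phi/n]$. Since $v$ is
bounded, a large pair with difference $q$ contributes $O(U|q|/M_1)$. With
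$A_{(j)}=A(\ln M_j)$ it follows that
\begin{equation}
|k_1|\int_{\rm box}\prod_j(k_j^2n_j)\,|\Delta[\phi/n]|\,d\mu
\lesssim\theta\,A_{(1)}A_{(3)}^2A_{(5)}A_{(6)} .
\label{eq:box}
\end{equation}
Here $\theta=M_3/M_1$ in the pair class, $\theta=1$ in the bulk and merging
classes, and $\theta=(M_5/M_1)^{1/3}$ in the elastic class. In all cases
$\theta\lesssim M_3/M_1$. The same cancellation, with $1-a=t^2/R$, gives
\begin{equation}
|J(\ell,t)|\lesssim A(\ell)\,A(\ell+\ln t)^2 .
\label{eq:Jbound}
\end{equation}

{\it Proof of} (\ref{eq:F}). Assume (\ref{eq:H}) and sum (\ref{eq:box}) with
$\phi=1$. The sum over $M_3/M_1$ converges geometrically. The total is
$O(\Psi^2A^3)$ when the observed wave is among the four largest, and
$O(A\Gamma)$ otherwise. Relative to $\Psi^2A^3+A\Gamma$, the pair class gives
$O(\epsilon_1^{1/2})$ and the elastic class gives $O(\epsilon_2^{1/3})$. The
bulk class gives $O(\sup_{\ell'\ge\ell}A/\Psi)$, because the sum over $M_5$
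produces $A$ in place of $\Psi$.

In the merging class the large waves lie on a regular level set of the
conservation laws, which depends smoothly on the small waves. Since $v$ is
bounded, we may drop the small waves from the delta functions and from
$\Delta[1/n]$, with a relative error that vanishes with $\epsilon_2$. An
unobserved small wave then gives
$2\Psi(\ln\epsilon_2M_1)\simeq2\Psi(\ln M_1)$. An observed parent or daughter
yields $24\Psi^2{\cal C}[A]$, as counted in the text. For an observed small
wave there are two choices of the other small wave and two signs of the
parent, so that
$\dot n_1=k_1^2n_1\cdot2\cdot2\int2\Psi\cdot3\langle J\rangle\,d\ell'$. This
is the second term of (\ref{eq:F}). By (\ref{eq:Jbound}), restoring the
quartets with $t\lesssim\epsilon_1$ gives a relative error
$O(\epsilon_1^{1/2})$, and restoring parents below $|k_1|/\epsilon_2$ adds
$O(\Psi A^4)$. Let $\ell\to\infty$, then $\epsilon_2\to0$, and then
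$\epsilon_1\to0$.

{\it Proof of} (\ref{eq:Q}). By (\ref{eq:box}) the integral defining $Q$
converges absolutely, so it can be symmetrized:
\[
Q=\frac16\int\prod_j(k_j^2n_j)\,\Delta[1/n]\,
\Delta[{\bf 1}_{|k|<e^\ell}]\,d\mu\,dk_1 .
\]
Only $M_6<e^\ell\le M_1$ contributes. Boxes with $M_4<e^\ell$ sum to
$O(\Psi^2A^3)$. The others sum to $O(\Psi\Gamma)$, and in them only the two
smallest waves can lie below $e^\ell$. The argument just given for an observed
small wave applies, with its factor $A$ integrated to $\Psi(\ell)$. This
proves (\ref{eq:Q}). Both proofs are uniform over spectra that satisfy the
hypotheses uniformly.

{\it Other exponents.} If $x>3$, the sum of (\ref{eq:box}) over all boxes is
finite, so $Q\to0$ by the symmetrized formula. For any $x>2$, consider merging
sextets with a small observed wave, $t\ge1/2$ and large $M_1$. Since
$a^x+b^x+r^x<1$, they have $\Delta[1/n]\gtrsim U$. Their contribution is
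bounded below by a multiple of $\int^\infty\Psi A^3d\ell'$. Absolute
convergence therefore implies $\Gamma<\infty$.

\section*{Appendix B - Mellin Function of the Limiting Equation}

Let $24{\cal M}$ be the linearization of ${\cal G}_\infty$ at $u=0$, and write
${\cal M}e^{i\xi\ell}=\hat{\cal M}(\xi)e^{i\xi\ell}$. This symbol is the
analogue of the Mellin function of Balk and Zakharov \cite{BZ98}. We prove
\begin{equation}
{\rm Re}\,\hat{\cal M}(\xi)<0\qquad\text{for all real }\xi .
\label{eq:mellin}
\end{equation}
With $d=1-a^3-b^3-r^3$, the variation of $J$ is
\[
\delta J=\frac{(d-1)u+(d+a^3)u_a+(d+b^3)u_b+(d+r^3)u_r}{abr}.
\]
The only unbounded coefficient multiplies $u_a-u$, and $|\ln a|\lesssim abr$.
Hence ${\cal M}u$ is a sum of convolutions of $u$ and $u'$ with measures
having all moments finite, and $\hat{\cal M}$ is smooth. Since ${\cal C}$ is
cubic, $\hat{\cal M}(0)=-6h+2h=-4h$.

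Now group the terms by pairs of waves, with ratio of moduli $y<1$. The parent
and a daughter $y$ have weight $(1+y^3)/(abr)$. For $y=a,b$ we have
$abr=y^2(1-y)$ and $dt/R=|dy|/\sqrt{(1-y)(1+3y)}$, and together these two
cover $(0,1)$. For $y=r<1/3$ the same formulas hold with $y\to-y$.

Two daughters $y_1,y_2$ have weight $-(2d+y_1^3+y_2^3)/(abr)$. For $y=b/a=t$
this gives the density $-1-y^{-2}-4(1+y)^{-2}$. The ratios $r/a$ and $r/b$
together cover $(0,1)$, with $dt/R=|dy|/(1-y+y^2)$, and give the density
$-3-y^{-2}-2/(1-y+y^2)$. Therefore
\begin{gather}
{\rm Re}\,\hat{\cal M}(\xi)=-4h+E(\xi),\qquad
E(\xi)=-\int_0^1K(y)\,[1-\cos(\xi\ln y)]\,dy,\nonumber\\
K=\frac{1+y^3}{y^2}\bigl[G(y)+G(-y){\bf 1}_{y<1/3}\bigr]
-\frac2{y^2}-4-\frac4{(1+y)^2}-\frac2{1-y+y^2},
\end{gather}
where $G(y)=(1-y)^{-3/2}(1+3y)^{-1/2}$. Integrals of $K$ are elementary: the
terms with $G(y)$ and $G(-y)$ have the primitives
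\[
\frac{2y-1}{y}\sqrt{\frac{1+3y}{1-y}}-\frac1{\sqrt3}\arcsin\frac{3y-1}2,
\qquad
-\frac{\sqrt{(1+y)(1-3y)}}{y}+\frac1{\sqrt3}\arcsin\frac{3y+1}2 .
\]
We need three properties of $K$.

(i) On $(1/3,1)$ the function $yK$ increases. Its derivative is
\[
G\Bigl[2y+\frac{6(1+y^3)}{(1-y)(1+3y)}\Bigr]+\frac{2-G}{y^2}
-\Bigl[4+\frac{4(1-y)}{(1+y)^3}+\frac{2(1-y^2)}{(1-y+y^2)^2}\Bigr].
\]
The first bracket exceeds $5$ and the second is below $8.3$. The function $G$
increases from $G(1/3)>1.29$, and $G(0.5)<2<G(0.55)$. The first two terms thus
exceed $6+2G>8.5$ where $G\le2$, and $8+G$ where $G\ge2$. Next,
$yK\to-4.899\ldots$ as $y\downarrow1/3$, $-0.11<K(0.75)<0<K(0.76)$, and
$\int_{1/3}^{3/4}K\,dy=-3.056\ldots$. So the negative part of $K$ on $(1/3,1)$
has mass below $3.06$. In the variable $s=-\ln y$ its density is monotone and
below $4.9$.

(ii) On $(0,1/3)$ we have $G(\pm y)=(1-6y^2\pm8y^3-3y^4)^{-1/2}$. Convexity
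and the binomial series give $G(y)+G(-y)\ge2+6y^2+30y^4+162y^6$. Using also
$(1+y)^{-2}\le1-2y+3y^2$ and $(1-y+y^2)^{-1}\le1+y$, we find
\[
K\ge-4+8y+18y^2+162y^4 .
\]
The negative part of this polynomial has mass below $0.63$.

(iii) By the last inequality $K>0$ on $(0.3,1/3)$. Its integral there is
$0.858\ldots$, and on this interval $1.098<s<1.204$.

For $\xi\ge0$ these properties give
\[
E(\xi)\le1.26+N(\xi)-0.85\min_{1.098\le s\le1.204}(1-\cos\xi s),
\]
where $N$ is the contribution of the negative part in (i). We have
$N\le3.06\max_{0\le s\le\ln3}(1-\cos\xi s)$. The second mean value theorem
also gives $N\le3.06+9.8/\xi$. There are four cases.
\begin{itemize}
\item For $\xi\le2$, $E\le1.26+3.06\times1.59<6.13$.
\item For $2\le\xi\le3.5$, $E\le1.26+6.12-0.85\times1.47<6.14$.
\item For $3.5\le\xi\le4.74$,
$E\le3.47+9.8/\xi+0.85\max(0,1.204\xi-3\pi/2)$. This bound is convex and is
below $6.39$ at both endpoints.
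\item For $\xi\ge4.74$, $E\le4.32+9.8/\xi<6.39$.
\end{itemize}
Since $4h=6.418\ldots$, inequality (\ref{eq:mellin}) follows.

\section*{Appendix C - The Linearized Collision Integral}

Consider all spectra (\ref{eq:u}) with $|u|+|u'|\le1$. They are bounded and
have uniformly bounded $v$. For $\ell\ge1$ they satisfy, uniformly,
\[
A\asymp\ell^{-3/5},\qquad\Psi\Gamma\asymp1,\qquad
\Psi^2A^3\asymp A\Gamma\asymp A/\Psi\asymp1/\ell .
\]
Appendix A therefore applies, and $Q$ is bounded. Also
$A(\ell+s)\Psi(\ell)^{3/2}\simeq e^{u(\ell+s)}$ for bounded $s$. With
(\ref{eq:Jbound}) this proves (\ref{eq:G}), with an error bounded by one
function $\varepsilon(\ell)\to0$ for the whole family.

Choose a smooth nonincreasing weight $\sigma>0$, equal to one for $\ell\le0$,
with $|\sigma'|\le\sigma/[10(1+\ell)]$ for $\ell\ge0$. Let it tend to zero so
slowly that $\varepsilon/\sigma\to0$ and $\sigma''/\sigma\to0$. Put
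$\|u\|=\sup(|u|+|u'|)/\sigma$.

The variation of $F$ under $\delta A=\phi A$ is
\begin{equation}
L\phi=2|k_1|\int\prod_j(k_j^2n_j)
\Bigl\{\Delta[1/n]\sum_j\phi_j-\Delta[\phi/n]\Bigr\}d\mu .
\label{eq:L}
\end{equation}
Because $\int_{-\infty}^\ell A\sigma\,d\ell'\lesssim\Psi\sigma$, summing
(\ref{eq:box}) gives, for $\ell\ge1$,
\begin{equation}
(\Psi/A)\,|L\phi|\lesssim\|\phi\|\,\sigma .
\label{eq:Lbound}
\end{equation}
This bound involves $\phi'$. The following one does not.

\medskip\noindent{\bf Lemma.} {\it Let $\phi'$ be bounded,
$-\sigma\le\phi\le0$ and $\phi(\ell)=0$. For small $\delta>0$ and $\ell$ large
in terms of $\delta$,
\begin{equation}
\frac\Psi A\,L\phi(\ell)\le c_1\sigma(\ell)
+c_2\,\delta^{-3/2}\int_\delta^{2\delta}\phi(\ell+s)\,ds,
\label{eq:lemma}
\end{equation}
where $c_1,c_2>0$ do not depend on $\phi$, $u$ or $\delta$.}
\medskip

{\it Proof.} Fix $\epsilon_1,\epsilon_2$. The first term of (\ref{eq:L})
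contributes $O(\sigma)$ by (\ref{eq:box}). In $-\Delta[\phi/n]$ the observed
wave contributes zero and the outgoing terms are nonpositive. We must control
$-\phi_j/n_j$ for $j=2,3$.

Take $j=2$. By (\ref{eq:meas}) and (\ref{eq:measE}), this term alone obeys
(\ref{eq:box}), with $\theta=M_3/M_1$ and a factor $|\phi_2|$, outside two
sets. The first is the pair class with $k_2$ in the large pair, and there we
put $D=M_1$. The second is the elastic class with $k_2$ large and
$D\gg(M_1M_5)^{1/2}$. The bound still holds within a constant factor of the
boundaries of these sets. We may thus isolate them by cutoffs that are
Lipschitz in $\ln|k_j|$ and $\ln D$.

On either set $k_2$ has an outgoing partner, say $k_5$, with
$q=k_5-k_2$ and $|q|\ll D$. We combine $-\phi_2/n_2$ with $\phi_5/n_5$, using
the same cutoff. The partners of $k_2$ and $k_3$ are distinct, so no outgoing
term is used twice. A Lipschitz partition of unity lets us work box by box,
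where the two integrals converge separately.

Momentum conservation gives $q=k_1+k_3-k_4-k_6$. Put
$\Omega=k_1^2+k_3^2-k_4^2-k_6^2$, and call the argument of $\phi$ in each
integral $\bar k$. With $N(k)=k^2n_k$, the two integrands are, apart from
their opposite signs and the cutoffs,
\[
\phi(\ln|\bar k|)\,\bar k^2N(\bar k+sq)\,N_1N_3N_4N_6\;
\delta(\Omega-2\bar kq-sq^2),\qquad s=\pm1 .
\]
Integrate the delta function over one wave $k_i$, $i\in\{3,4,6\}$. In the
pair class choose $|k_i|\asymp M_3$, and in the elastic class choose the other
large outgoing wave. The Jacobian is $2|k_i-\bar k-sq|\asymp D$. As $s$ goes
from $1$ to $-1$ with the other variables fixed, $k_i$ moves by $O(q^2/D)$,
and $k_2,k_5$ move by $O(q)$. Since $|q|\lesssim|k_i|$, the logarithms of all
wavenumbers, of $D$, of the factors $N$ and of the Jacobian change by
$O(|q|/D)$. The factor $\phi$ does not change.

The difference of the integrals therefore gains a factor $|q|/D$. In the pair
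class this is $O(M_3^2/M_1^2)$, which restores $\theta=M_3/M_1$. In the
elastic class it is $O(M_1M_5/D^2)$ by (\ref{eq:q}), and its sum over dyadic
$D$ is bounded. All these terms together contribute at most $c_1\sigma$.

What remains is nonpositive, so we may keep any part of it. Take $k_1>0$ and
$P=k_1\delta^{1/2}$. Keep $\phi_4/n_4$ for $k_4=k_1e^s$ with
$\delta\le s\le2\delta$ and $|k_5|,|k_6|\le P/10$. The conservation laws give
$|k_2+k_3|\le P/2$ and $2P^2\le k_2^2+k_3^2\le5P^2$. They have solutions, with
$|k_2|\asymp|k_3|\asymp|k_2-k_3|\asymp P$. These sextets are in the pair class
with large pair $k_1,k_4$, so they have not been used above. For large $\ell$,
$A$ and $\Psi$ at $\ln P$ are comparable to their values at $\ell$.
Integrating over $k_2,k_3,k_5,k_6$, we find that the coefficient of
$\phi(\ell+s)\,ds$ is
\[
\gtrsim k_1\cdot\frac A{k_1}\cdot\frac{A^2}{P^2}\cdot k_1^2\cdot\Psi^2
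\cdot\frac{k_1}{P}=\delta^{-3/2}\Psi^2A^3 .
\]
This proves (\ref{eq:lemma}).

\section*{Appendix D - Construction of the Exact Solution}

We solve the regularized equation
\begin{equation}
\eta u''-(1-\chi)u+\chi\,{\cal G}(u)=0,\qquad0<\eta\le1 .
\label{eq:reg}
\end{equation}
Here $0\le\chi\le1$ is smooth, has compact support in $[\ell_0,\infty)$, and
satisfies $|\chi'|+|\chi''|\lesssim1/\ell_0$. We first show that for large
$\ell_0$, uniformly in $\eta$ and $\chi$, every solution with $\|u\|\le1$ has
$|u''|\le m_0\sigma$ with a fixed $m_0$, and has $\|u\|<1$.

On the two half-lines outside the support of $\chi$, the solution is a
decaying exponential $e^{\pm\ell/\sqrt\eta}$. The suprema defining $\|u\|$ and
$m=\sup|u''|/\sigma$ are therefore attained at points $\ell\ge\ell_0$.

{\it Step 1: the second derivative.} The map $A\mapsto F$ commutes with
translations of $\ell$. Hence $F'=Lv$ and $F''=Lv'+B$, where $B$ is
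(\ref{eq:L}) with the braces replaced by
\[
\Bigl(\sum_jv_j\Bigr)^2\Delta[1/n]
-2\Bigl(\sum_jv_j\Bigr)\Delta[v/n]+\Delta[v^2/n].
\]
By (\ref{eq:box}), $F$ has $j$ continuous derivatives when $u$ has $j+1$
bounded continuous derivatives. Applied repeatedly to (\ref{eq:reg}), this
gives $u\in C^4$ and justifies the differentiations.

From (\ref{eq:u}), $v=u'+\zeta'/\zeta-\frac32A/\Psi$, and
$(A/\Psi)'=(A/\Psi)(v-A/\Psi)$. Consequently $|v|\lesssim\sigma$ and
$\|v\|+\|v'-u''\|\lesssim1+m$. Also ${\cal G}'=(\Psi/A)(F'-vF)$. Equations
(\ref{eq:G}), (\ref{eq:box}) and (\ref{eq:Lbound}) now give
\[
|{\cal G}|\lesssim\sigma,\qquad|{\cal G}'|\lesssim(1+m)\sigma,\qquad
{\cal G}''=(\Psi/A)Lu''+O\bigl((1+m)\sigma\bigr).
\]
Suppose $m>0$, and consider a point where $u''=m\sigma$. (If instead
$u''=-m\sigma$, reverse the signs in what follows.) Apply the Lemma to
$\phi=(u''-m\sigma)/(2m)$ and (\ref{eq:Lbound}) to $\sigma$. Since
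$|u'|\le\sigma$, the integral of $u''-m\sigma$ over
$[\ell+\delta,\ell+2\delta]$ is at most $(2-m\delta/2)\sigma$. Thus
\[
{\cal G}''\le\bigl[c_3(1+m)+2c_2\delta^{-3/2}
-\tfrac12c_2\delta^{-1/2}m\bigr]\sigma\le(c_4-m)\sigma
\]
for a fixed small $\delta$. At the same point $u''''\le m\sigma''$.
Differentiating (\ref{eq:reg}) twice and dividing by $\sigma$, we obtain
\[
0\le-(1-\chi)m+\chi(c_4-m)+o(1)(1+m)\qquad(\ell_0\to\infty).
\]
Hence $m\le m_0=2c_4+1$ for large $\ell_0$.

{\it Step 2: the norm cannot equal one.} Otherwise there are solutions $u_j$,
with $\ell_0\to\infty$, whose norm one is attained at points
$\ell_j\to\infty$. Put $U_j(s)=u_j(\ell_j+s)/\sigma(\ell_j)$. The functions
$|U_j|+|U_j'|$ and $|U_j''|/m_0$ are bounded by
$\sigma(\ell_j+s)/\sigma(\ell_j)$. This ratio is at most $(1+|s|)^{1/10}$ and
tends to one. A subsequence thus converges locally in $C^1$ to a bounded
function $U$ with bounded derivative and $|U(0)|+|U'(0)|=1$. We may assume
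that $\eta$ and the translated $\chi$ converge to constants in $[0,1]$.

For $A=e^u$, the deviation of $J$ from its value at $u=0$ is bounded,
uniformly in $t$, by a multiple of the largest value of $|u|+|u'|$ near the
four waves. Dominated convergence and $\varepsilon/\sigma\to0$ then give
\[
\eta U''-(1-\chi)U+24\chi\,{\cal M}U=0
\]
in the sense of distributions. The symbol of this operator is smooth, and by
(\ref{eq:mellin}) its real part is negative everywhere. The Fourier transform
of $U$ must vanish, which is a contradiction.

{\it Step 3: existence.} We use the Leray--Schauder principle \cite{LS34}: a
continuous compact map $T$ from the closed unit ball of a Banach space into
that space has a fixed point, provided $u\ne\tau Tu$ whenever $\|u\|=1$ and
$0\le\tau\le1$. Take the $C^1$ functions with finite norm $\|\cdot\|$, and
\[
Tu=(1-\eta\partial_\ell^2)^{-1}\bigl[\chi\,({\cal G}(u)+u)\bigr].
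\]
By (\ref{eq:box}) and dominated convergence, local $C^1$ convergence of $u$ in
the unit ball implies locally uniform convergence of ${\cal G}(u)$. So $T$ is
continuous. It is compact because its values have bounded second derivatives
and decay exponentially. The equation $u=\tau Tu$ is (\ref{eq:reg}) with
$\tau\chi$ in place of $\chi$. By Step 2, Eq.~(\ref{eq:reg}) therefore has a
solution in the unit ball.

Now fix a large $\ell_0$ and take $\chi=1$ on $[2\ell_0,\ell_1]$. Let
$\ell_1\to\infty$ and $\eta\to0$. By Step 1, $\eta u''\to0$ and a subsequence
converges locally in $C^1$. The limit has $\|u\|\le1$ and ${\cal G}(u)=0$ for
$\ell\ge2\ell_0$. Since $F=Q'$ and $A=\Psi'$, this equation reads
\[
\Bigl(\frac{Q-48h}{\Psi}\Bigr)'=0 .
\]
As $Q$ is bounded and $\Psi\to\infty$, we conclude that $Q=48h$ and $F=0$ for
all $\ell\ge2\ell_0$. The spectrum is bounded, and it is admissible because
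$|v|\lesssim\sigma\to0$. Multiplying $n_k$ by a constant produces any $Q>0$,
and translating $A$ in $\ell$ produces any $k_0$. This proves Theorem 2.

\end{document}
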